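# A normal form for quaternary circuit-hyperplane relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Oxley and van Zwam described the quaternary matroids that arise by relaxing a circuit-hyperplane of a quaternary matroid, and deduced that they have path width 3. Their proof uses the structure theory of fragile matroids and computer enumeration. We give a short, elementary, computer-free proof. We show that these matroids are exactly those represented by $[I\mid D]$ with $D_{xy}=\kappa(\min\{x,y\})$, for some linear order on the ground set and some map $\kappa$ into $\mathrm{GF}(4)^*$. Both the path-width bound and the full constructive description follow from this normal form.

## 1. Introduction

Terminology follows Oxley [10]. *Quaternary* means representable over $\mathbb F=\mathrm{GF}(4)=\{0,1,\omega,\omega^2\}$. *Relaxing* a circuit-hyperplane means adding it to the set of bases. A matroid has *path width 3* if its ground set has an ordering in which every initial segment is 3-separating.

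### Previous results

Lucas [8] determined the binary matroids with a binary relaxation. Truemper [13] and Oxley and Whittle [12] settled the ternary case. Geelen and Hoersch [6] explain how the problem for general finite fields relates to Rota's Conjecture.

The quaternary case is due to Clark, Oxley and van Zwam [5]. Their main result is Theorem 2 below, which they summarize as Theorem 1. Gluing wheels and path sequences are defined in Section 5.

**Theorem 1** ([5, Theorem 1]). *Let $M$ and $M'$ be quaternary matroids such that $M'$ is obtained from $M$ by relaxing a circuit-hyperplane. Then $M'$ has path width 3.*

**Theorem 2** ([5, Theorem 35]). *Suppose in addition that $M$ is connected and $M'$ is 3-connected. Label $U_{2,5}$ by $\{1,\dots,5\}$. At least one of the following holds.*

- (a) *$M'$ is a whirl.*
- (b) *$M'$ or its dual is a particular nine-element matroid $M_{9,9}$.*
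- (c) *$M'$ or its dual is obtained from $U_{2,5}$ by gluing wheels onto $(1,3,2)$, $(1,4,2)$.*
- (d) *$M'$ or its dual is obtained from $U_{2,5}$ by gluing wheels onto $(1,2,3)$, $(3,4,5)$.*
- (e) *$M'$ or its dual is obtained by gluing a wheel onto a specified triangle of a particular seven-element matroid $M_{7,1}$.*
- (f) *Some path sequence describes $M'$.*

The proof in [5] is the only one I know of. It uses a theorem on weak maps [7] to show that $M'$ is $U_{2,4}$-fragile or $\{U_{2,5},U_{3,5}\}$-fragile. It then applies [9], adapts the classification in [4], and invokes the Fan Lemma [3]. Computer checks of matroids with up to twelve elements complete the argument.

### What is new

A *word* is a finite linearly ordered set of *letters*. Each letter $e$ has a *type*, row or column, and a *colour* $\kappa(e)\in\mathbb F^*$. Suppose a word $w$ has a nonempty set $X$ of rows and a nonempty set $Y$ of columns. Define an $X\times Y$ matrix and a matroid on $X\cup Y$ by
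$$D(w)_{xy}=\kappa(\min\{x,y\}),\qquad N(w)=M[\,I\mid D(w)\,].$$

**Theorem 3.** *For a matroid $M'$ and a set $X\subseteq E(M')$, the following are equivalent.*

1. *$M'$ is quaternary and is obtained from a quaternary matroid $M$ by relaxing the circuit-hyperplane $X$.*
2. *$M'=N(w)$ for a word $w$ whose set of rows is $X$.*

*In this case $M$ is representable over every field with at least three elements.*

This gives the characterization of the representations that is asked for in the introduction of [5]. Its proof uses only linear algebra and needs no connectivity hypothesis.

Theorem 1 is an immediate consequence. We also deduce Theorem 2, in the sharper form that **one of (a), (c), (d), (f) always holds**. No structure theorem, splitter theorem, excluded-minor theorem or computation is used. The separate forbidden-submatrix theorem of [5] is neither used nor reproved.

## 2. Two matrices

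A *line* of a matrix is a row or a column. For a square matrix $Q$ with rows $Q_1,\dots,Q_k$, put
$$\beta(Q)=\det\begin{pmatrix}Q&\mathbf 1\\ \mathbf 1^{T}&0\end{pmatrix}=\pm\det(\mathbf 1,\;Q_2-Q_1,\;\dots,\;Q_k-Q_{k-1}).$$
This is unchanged by transposing $Q$ or by adding a constant to a line of $Q$.

Let $A$ be an $X\times Y$ matrix over a field $K$, with $X$ and $Y$ nonempty. Let $L(A)$ be the matroid represented in $(K^X\oplus K)/\langle(\mathbf 1,0)\rangle$ as follows. Each $x\in X$ is represented by its unit vector, and each $y\in Y$ by $(\text{column }y\text{ of }A,\,1)$. Then $X$ is a circuit-hyperplane of $L(A)$. If $I\subseteq X$ and $J\subseteq Y$ have the same positive size, then $(X-I)\cup J$ is a basis exactly when $\beta(A[I,J])\ne0$.

Every $K$-representable matroid with a circuit-hyperplane $X$ has this form. Indeed, scale the vectors of $X$ so that they sum to zero. The other vectors lie outside their span, and can be scaled to have last coordinate 1.

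Now assume condition 1 of Theorem 3, and put $Y=E(M)-X$. Write $M=L(A)$ and $M'=M[I\mid D]$, where $A$ and $D$ are $X\times Y$ matrices over $\mathbb F$. The two matroids have the same bases apart from $X$, so
$$\det D[I,J]=0\iff\beta(A[I,J])=0\qquad(|I|=|J|\ge1).\tag{1}$$
We may freely scale lines of $D$ and add constants to lines of $A$.

The $1\times1$ case of (1) says that $D$ has no zero entry. For a $2\times2$ matrix over $\mathbb F$, $\beta$ is the sum of the four entries. Regard rows as functions on $Y$, with pointwise arithmetic. The $2\times2$ case of (1) then says:
$$D_{x'}/D_x\ \text{ and }\ A_x+A_{x'}\ \text{ have the same level sets.}\tag{2}$$

Small determinants of such a pair of matrices are also compared in [5, Section 6]. The new idea here is that the two matrices can be made *equal*.

## 3. The normal form

Throughout the paper, $a,b,c$ denote the three elements of $\mathbb F^*$ in some order. Thus $a+b=c$ and $bc=a^2$. The first lemma is the familiar fact that $P_6$ is not quaternary.

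**Lemma 4.** *Every $3\times3$ submatrix of $D$ contains a singular $2\times2$ submatrix.*

*Proof.* Take a counterexample, and normalize its first row and column to be 1 in $D$ and 0 in $A$. Up to swapping columns, the remaining block of $D$ is $\left(\begin{smallmatrix}\omega&\omega^2\\ \omega^2&\omega\end{smallmatrix}\right)$. So the $3\times3$ determinant is 1.

By (2), the remaining block of $A$ has nonzero entries, has no repeated entry in a line, and has nonzero sum. Two of its four entries are equal, so up to swapping columns it is $\left(\begin{smallmatrix}a&b\\ c&a\end{smallmatrix}\right)$. Then $\beta$ of the $3\times 3$ submatrix of $A$ is $a^2+bc=0$, contradicting (1). ∎

**Lemma 5.** *By scaling lines of $D$ and adding constants to lines of $A$, we can arrange that $A=D$.*

*Proof.* For rows $x,x'$, write $x\preceq x'$ if
$$A_x+A_{x'}=\alpha\,D_{x'}/D_x+\gamma\quad\text{for some constants }\alpha\ne0\text{ and }\gamma.$$
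Draw an arc $x\to x'$ if, in addition, $D_{x'}/D_x$ takes all three values. These relations are unaffected by the permitted operations.

The functions $1,t,1/t$ on $\mathbb F^*$ are linearly independent. Hence the maps $\alpha t+\gamma$ and $\alpha/t+\gamma$ with $\alpha\ne0$ are 24 distinct injections $\mathbb F^*\to\mathbb F$, and so they are all the injections. By (2), if $D_{x'}/D_x$ takes three values, then exactly one of $x\to x'$ and $x'\to x$ holds. If it takes at most two values, then both $x\preceq x'$ and $x'\preceq x$ hold. In particular, $x\preceq x'$ unless $x'\to x$.

Suppose some row $p$ has no incoming arc. Normalize the columns so that $D_p=\mathbf 1$ and $A_p=0$. Then $A_x=\alpha_xD_x+\gamma_x$ with $\alpha_x\neq0$ for every row $x$, and normalizing the rows gives $A=D$.

It therefore suffices to show that there is no directed cycle. Suppose $x_1\to x_2\to x_3\to\cdots$ is a shortest one. It has length at least three. Write $D_i$ and $A_i$ for the rows indexed by $x_i$.

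**Length three.** Let $f_i=\alpha_iD_{i+1}/D_i$, with indices modulo 3, where $\alpha_i$ is the constant in $x_i\preceq x_{i+1}$. Both $\sigma=f_1+f_2+f_3$ and $\pi=f_1f_2f_3$ are constant, and each $f_i$ takes three values.

If $\sigma\ne0$, then in every column two of the $f_i$ agree and the third equals $\sigma$. So $f_1$ takes only the values $\sigma$ and $\sqrt{\pi/\sigma}$, a contradiction.

Thus $\sigma=0$, and in every column $(f_1,f_2,f_3)$ is a permutation of $\mathbb F^*$. An even and an odd permutation always agree in some position, and no other permutation has that value in that position. So they cannot both be absent. Hence all three even permutations occur, or all three odd ones do. On the corresponding three columns every $f_i$ is injective, contradicting Lemma 4.

**Length at least four.** By minimality, no arc joins $x_1$ and $x_3$, no arc joins $x_2$ and $x_4$, and $x_1\not\to x_4$. Put
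$$f=D_2/D_1,\qquad g=D_3/D_2,\qquad h=D_4/D_3.$$
Then $f,g,h$ each take three values, while $fg$ and $gh$ do not.

Add the equations for $x_1\preceq x_2$, $x_2\preceq x_3$ and $x_1\preceq x_3$. This shows that $(f+\lambda)(g+\mu)$ is constant for some $\lambda,\mu\in\mathbb F^*$. The constant is 0, because $f$ takes the value $\lambda$. On the columns with $f\ne\lambda$, the product $fg$ therefore takes both values other than $\lambda\mu$. So it never takes the value $\lambda\mu$. Thus exactly one of $f=\lambda$ and $g=\mu$ holds in each column.

The same argument applies to $g$ and $h$. After scaling rows, there is $\nu\in\mathbb F^*$ such that, in every column,
$$f\ne1\iff g=1,\qquad\qquad h\ne1\iff g=\nu.$$

Suppose $\nu\ne1$, and let $J$ be the set of columns where $fg=\nu$. It contains the columns with $g=\nu$, on which $h$ takes both values other than 1. It also contains the columns with $f=\nu$, on which $h=1$. On $J$ the function $A_1+A_3$ is constant, by (2). So on $J$ the function $A_1+A_4$ is an affine function of $D_4/D_1=\nu h$, which takes three values there. This forces $x_1\to x_4$, a contradiction.

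Hence $\nu=1$. On the columns with $g=1$, both $f$ and $h$ are nonconstant, so some two of these columns differ in both $f$ and $h$. Add a column with $g=\omega$ and one with $g=\omega^2$. On these four columns,
$$f=(\omega,\omega^2,1,1),\qquad g=(1,1,\omega,\omega^2),\qquad h\in\{f,1/f\}.$$
After division by $D_2$, the four rows of $D$ are $1/f$, $\mathbf 1$, $g$ and $gh=g+h+\mathbf 1$. So (1) says that
$$\det(\mathbf 1,1/f,g,h)=0\iff\det(\mathbf 1,f,g,h)=0.$$
But $\mathbf 1,f,1/f,g$ are linearly independent, so exactly one of these determinants vanishes. This is the final contradiction. ∎

**Lemma 6.** *If $A=D$, then every nonempty submatrix of $D$ has a constant line.*

*Proof.* The matrix $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)$ has zero sum and nonzero determinant. The matrix $\left(\begin{smallmatrix}a&b\\ c&a\end{smallmatrix}\right)$ has nonzero sum and zero determinant. By (1), neither occurs in $D$, in any order of rows and columns. In other words:

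> (∗) If a value fills one diagonal of a $2\times2$ submatrix, it also occurs on the other diagonal.

Suppose a submatrix $Q$ has no constant line. By (∗), the sets $\{y:Q_{xy}=a\}$, as $x$ ranges over the rows, form a chain. The largest of them is not the whole column set, so some column $y_a$ of $Q$ contains no $a$. By symmetry, some row $x_a$ contains no $a$. Define $x_b,x_c,y_b,y_c$ likewise. These six lines are distinct, since a line missing two values is constant. They give the submatrix
$$\begin{pmatrix}*&c&b\\ c&*&a\\ b&a&*\end{pmatrix}.$$

By (∗), each of $a,b,c$ occurs on the diagonal. So the diagonal is a derangement of $(a,b,c)$, and by symmetry we may take it to be $(c,a,b)$. The pairwise sums of the rows are then $(0,b,c)$, $(a,b,0)$ and $(a,0,c)$. Each has three distinct entries, which by (2) contradicts Lemma 4. ∎

**Proof of Theorem 3, 1 ⇒ 2.** Arrange that $A=D$. Repeatedly remove a constant line, and list its label as the next letter, coloured by that constant. When the rows or the columns run out, list the remaining labels with arbitrary colours. The resulting word $w$ has $D(w)=D$. ∎

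## 4. Path width, bases, and the converse

Identify each element of $N(w)$ with its vector in $\mathbb F^X$, so that the rows are the unit vectors. For a cut $w=uv$, put
$$s=\sum_{x\in X\cap u}\kappa(x)\,x,\qquad t=\sum_{x\in X\cap v}x,\qquad p_k=s+kt\quad(k\in\mathbb F^*).$$
A column of colour $k$ placed at the cut would have vector $p_k$. By the definition of $D(w)$,
$$u\subseteq V_1:=\langle X\cap u,\;t\rangle,\qquad v\subseteq V_2:=\langle s,\;X\cap v\rangle,\qquad V_1\cap V_2=\langle s,t\rangle.\tag{3}$$

**Proof of Theorem 1.** Write $M'=N(w)$. By (3), the spans of the two sides of any cut meet in dimension at most two. So every prefix of $w$ is 3-separating. ∎

**Lemma 7.** *Let $e_1\cdots e_{2k}$ be a word with $k\ge1$ rows and $k$ columns, whose colours may be arbitrary elements of any field. Let $Q$ be its matrix. Put*
$$\rho=\prod_{i=1}^{k-1}\bigl(\kappa(e_{2i+1})-\kappa(e_{2i})\bigr)$$
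*if $e_{2i-1}$ and $e_{2i}$ have different types for every $i$, and put $\rho=0$ otherwise. Then $\det Q=\pm\kappa(e_1)\rho$ and $\beta(Q)=\pm\rho$.*

*Proof.* By transposing, assume that $e_1$ is a row. Replace this constant row by $\mathbf 1$ to get $Q'$. Then $\det Q=\kappa(e_1)\det Q'$ and $\beta(Q)=\pm\det Q'$. The case $k=1$ is now clear.

If $e_2$ is a row, it is constant, so $\det Q'=0$. Otherwise, subtract $\kappa(e_2)\mathbf 1$ from every row of $Q'$ except $e_1$, and expand along the column $e_2$. What remains is the matrix of $e_3\cdots e_{2k}$ with every colour decreased by $\kappa(e_2)$. Induction gives $\det Q'=\pm\rho$. ∎

**Proof of Theorem 3, completed.** Let $M'=N(w)$, and let $K$ be a field with at least three elements. Replace the three colours by distinct elements of $K$, and let $A$ be the resulting matrix. By Lemma 7, $L(A)$ and $N(w)$ have the same bases apart from $X$. So $M'$ is obtained from the $K$-representable matroid $L(A)$ by relaxing $X$. ∎

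Lemma 7 also lists the bases of $N(w)$. They are the sets $X\,\triangle\,\{e_1<\dots<e_{2k}\}$, with $k\ge0$, such that each pair $e_{2i-1},e_{2i}$ differs in type and each pair $e_{2i},e_{2i+1}$ differs in colour. This description and the definition of $D(w)$ give four rules.

- **(R1)** Reversing $w$, or recolouring its first or last letter, does not change $N(w)$.
- **(R2)** Exchanging the two types dualizes $N(w)$.
- **(R3)** Removing a column deletes it. Removing a row contracts it.
- **(R4)** Adjacent letters of the same type may be swapped. If they also have the same colour, they are in parallel (columns) or in series (rows).

Suppose $N(w)$ is 3-connected and $|w|\ge4$. By (R1) and (R4), the first two letters have different types, and so do the last two.

## 5. The constructive description

It remains to translate words into the language of Theorem 2. When displaying a word, we write $x$ for a row and $y$ for a column, with the colour as a subscript when it matters. Repeated symbols stand for distinct letters. For example,
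$$N(x\,y_ay_by_c\,x)\cong U_{2,5},\qquad N(y\,x_ax_bx_c\,y)\cong U_{3,5}.$$

### Definitions

These are the definitions of [4, 5]. We write $P_T$ for generalized parallel connection along $T$.

To *glue a wheel onto* an ordered triangle $(p,s,q)$, take the generalized parallel connection along this triangle with a wheel of rank at least 3 in which $p$ and $q$ are spokes. Then delete $s$ and any subset of $\{p,q\}$. To glue wheels onto a list of triangles, do this for some of them, possibly none. A shared spoke may be deleted only in the last gluing that uses it. Gluing onto a triad is the dual operation.

The matroid $\Theta_4$ consists of a four-element basis and a set $T$ of four collinear points, the $i$th of which has a zero in coordinate $i$ and nowhere else. The field does not matter: the coordinate matrix has rank two and no two proportional rows or columns, so all its $2\times2$ minors are nonzero. For a coindependent four-element segment $T$ of $N$, the *generalized $\Delta$-$Y$ exchange* [11] is $\Delta_T(N)=P_T(\Theta_4,N)\backslash T$, with the four new elements relabelled by $T$.

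An element $e$ of $N$ is *deletable* if $N\backslash e$ has a $U_{2,5}$- or $U_{3,5}$-minor, and *contractible* if $N/e$ has one. Call $N$ *fragile* if it has such a minor and no element is both deletable and contractible. A segment of a fragile matroid is *allowable* if it is coindependent and contains a nondeletable element. Allowable cosegments are defined dually. A set is *path-generating* if it is 3-separating and repeatedly taking closures and coclosures yields the whole ground set.

A *$\Delta$-$\nabla$ step* along a path-generating allowable segment $T$ adds at least one new element, each parallel to a deletable element of $T$, and then applies $\Delta_T$. The step along a cosegment is dual.

The matroid $X_8$ is obtained from $U_{2,5}$ by doubling three points of a four-element segment $C$ and applying $\Delta_C$. Its other four elements form a segment $S$. A *path sequence* starts with $X_8$. Each step chooses $T\in\{S,C\}$ that is a path-generating four-element segment or cosegment of the current matroid. It then either performs a $\Delta$-$\nabla$ step along $T$ or glues a wheel onto an allowable subset of $T$. The sequence *describes* any matroid isomorphic to its last term.

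We use one standard fact (see Brylawski [1]), and recall its proof.

> **(G)** Let $N_1,N_2$ be represented in subspaces $V_1,V_2$ of one vector space. Suppose that their common set $T$ spans $V_1\cap V_2$ and is a modular flat of $N_1$. Then the union of the representations represents $P_T(N_1,N_2)$.

We must check that a set $F$ meeting each $N_i$ in a flat $F_i$ is closed in the union. Modularity gives $\langle G\rangle\cap V_2=\langle G\cap T\rangle$ for each flat $G$ of $N_1$. Taking $G=F_1$ shows that $\langle F\rangle\cap V_2=\langle F_2\rangle$. Now take $G=E(N_1)\cap\langle F\rangle$. Then $G\cap T=F\cap T$, so $\langle G\rangle\subseteq\langle F_1\rangle+(\langle G\rangle\cap V_2)=\langle F_1\rangle$. Hence $F$ is closed.

### The ends of a word

A *full end* of a word is a prefix $x\,y_ay_by_c$ or $y\,x_ax_bx_c$, or a suffix that is the reverse of one of these. The next two lemmas show that exchanging one kind of full end for the other is a $\Delta$-$Y$ exchange, and that a two-coloured end is a glued wheel. By (R1) and (R2), both lemmas also hold reversed and dualized.

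**Lemma 8.** *Let $w=x\,y_ay_by_c\,v$, where $v$ contains both types, and let $T$ be the set of the first four letters.*

1. *$N(w)$ is fragile, $T$ is a path-generating allowable segment, and every triangle in $T$ that contains the first letter is allowable.*
2. *If $v$ finishes with a full end, then the three columns in $T$ are deletable.*
3. *$\Delta_T(N(w))\cong N(y\,x_ax_bx_c\,v)$, by an isomorphism fixing the letters of $v$.*

*Proof.* (1) By (R3), $N(w)$ has a $U_{2,5}$-minor. By Theorem 3, it is the relaxation of a ternary matroid $M$. Deleting a row or contracting a column gives the same matroid in $M$ as in $N(w)$, since their bases differ only in $X$. Neither $U_{2,5}$ nor $U_{3,5}$ is ternary. So rows are nondeletable and columns are noncontractible, and $N(w)$ is fragile.

At the cut after $T$, the elements of $T$ are the four distinct collinear points $s,p_a,p_b,p_c$. The rows of $v$ together with any column of $v$ form a basis, so $T$ is coindependent. This proves the claims about allowability.

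The set $T$ is 3-separating by (3). A prefix containing $T$ contains a column, and hence spans the vectors $s$ and $t$ of its own cut. So if the next letter is a column, it lies in the closure of the prefix. Dually, since the prefix contains a row, a next letter that is a row lies in its coclosure. Thus $T$ is path-generating.

(2) After deleting one column of $T$, the other full end and a suitable remaining letter of $T$ still give $U_{2,5}$ or $U_{3,5}$, by (R3).

(3) Cut the word $y\,x_ax_bx_c\,v$ after $u=y\,x_ax_bx_c$, giving $y$ colour 1. Then $y=x_a+x_b+x_c+t$, so $u$ is a basis of $V_1$. Moreover,
$$s=ax_a+bx_b+cx_c,\qquad p_a=ay+(a+b)x_b+(a+c)x_c,$$
and similarly for $p_b$ and $p_c$. So $u\cup\{s,p_a,p_b,p_c\}$ represents $\Theta_4$ in $V_1$. Also $\{s,p_a,p_b,p_c\}\cup v$ represents $N(w)$ in $V_2$. Apply (G) and delete the four common points. ∎

**Lemma 9.** *Let $u$ have at least three letters, all coloured $a$ or $b$. Suppose that $N(uv_0)$ is 3-connected for some $v_0$ containing a row.*

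1. *For every $v$ containing a row, $N(uv)$ is obtained from $N(x\,y_ay_b\,v)$ by gluing at most one wheel onto $(y_a,x,y_b)$, up to renaming elements outside $v$.*
2. *If $v_0$ is a single row, then $N(uv_0)$ is a whirl.*

*Proof.* Use the cut $uv$, and let $r$ be the number of rows of $u$. Then $r\ge1$, since the first two letters have different types.

For $k\in\{a,b\}$, slide an extra column of colour $k$ from the start of the word to the cut, and let $q_k$ be its vector divided by $k$. Initially $q_a=q_b=\mathbf 1$. Passing a column changes nothing. Passing a row $x$ adds $(\kappa(x)/k+1)x$ to $q_k$, and so changes exactly one of $q_a$ and $q_b$.

List the successive distinct values of $q_a$ backwards and then those of $q_b$ forwards, writing $\mathbf 1$ only once:
$$z_0=p_a/a,\quad z_1,\quad\dots,\quad z_r=p_b/b.$$
Up to nonzero scalars, the following hold.

- The rows of $u$ are the vectors $z_{i-1}+z_i$ for $1\le i\le r$.
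- The vector $s$ is $z_0+z_r$.
- Each column of $u$ is some $z_i$, and the index $i$ depends only on $u$.

The $z_i$ span $V_1$, which has dimension $r+1$, so they form a basis of it.

Take $v=v_0$ for the moment. By simplicity, each $z_i$ is occupied by at most one column of $u$. If $0<i<r$, then $z_i$ is occupied. Otherwise all elements except the two rows adjacent to $z_i$ would lie in the proper subspace $V_2+\langle z_j:0<j<r,\ j\ne i\rangle$, contradicting cosimplicity. These conclusions depend only on $u$, so they hold for every $v$.

(1) The set $\{s,p_a,p_b\}\cup v$ represents $N(x\,y_ay_b\,v)$ in $V_2$. If $r=1$, then $u$ consists of exactly the points $s,p_a,p_b$, because $|u|\ge3$. No gluing is needed. If $r\ge2$, the $z_i$ are the spokes of a wheel in $V_1$ whose rim consists of $s$ and the rows of $u$. Apply (G), and delete $s$ and whichever of $z_0,z_r$ is unoccupied.

(2) The last letter is $t$, which is a multiple of $az_0+bz_r$. As $a\ne b$, the rows and all the $z_i$ form the standard representation of a whirl with spokes $z_i$. Every spoke lies in a triad with two rim elements. So, by cosimplicity, no spoke is missing from $N(uv_0)$. ∎

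### Proof of Theorem 2

Write $M'=N(w)$. Since $M$ is connected, $|X|,|Y|\ge2$. By (R1), give the first letter the colour of the second, and the last letter the colour of the second last.

Suppose $w$ uses at most two colours. By duality we may assume that it ends with a row, and Lemma 9(2) gives (a).

Otherwise, let $u$ be the longest prefix and $u'$ the longest suffix that use at most two colours. Each has at least three letters, uses exactly two colours, and omits at least two letters of $w$. The omitted letters include both types, so Lemma 9 and its dual apply at both ends.

Let $m$ be the word formed by the letters in neither $u$ nor $u'$. If $m$ is nonempty, its first letter has the colour missing from $u$, and its last letter has the colour missing from $u'$.

If the first two letters of $m$ have the same type, then by (R4) they have different colours. Swapping them lengthens $u$ and shortens $m$. The same holds at the other end. So if $|m|\ge2$, we may assume that the first two letters of $m$ have different types, and likewise the last two.

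**Case 1: $|m|\le1$.** If $m$ is empty, write $w=uv$. Then $v$ has at least two letters and uses at most two colours. Up to duality and the naming of colours, $w$ therefore has one of the three forms below, where $u$ uses $a$ and $b$. Apply Lemma 9(1) at the left end and, for the last two forms, also at the right end. It shows that $N(w)$ is obtained by gluing wheels onto the matroid of the stated base word.

| Situation | $w$ | Base word | Triangles |
|---|---|---|---|
| $m$ empty, $v$ has two letters | $u\,y_c\,x'$ | $x\,y_ay_b\,y_c\,x'$ | $(y_a,x,y_b)$ |
| $m$ empty, $v$ has at least three letters | $uv$, with $v$ using only $b,c$ | $x\,y_ay_b\,y_by_c\,x'$ | $(y_a,x,y_b)$, $(y_b,x',y_c)$ |
| $m$ is one letter | $u\,y_c\,u'$, with $u'$ using $a,b$ | $x\,y_ay_b\,y_c\,y_ay_b\,x'$ | $(y_a,x,y_b)$, $(y_a,x',y_b)$ |

Each base matroid is $U_{2,5}$, with any point shared by the two triangles doubled. Since $M'$ and its dual are simple, at most one copy of a doubled point survives the gluings. We may therefore use a single copy in both gluings, and delete it in the last gluing if neither copy survives. The second form gives (d), and the other two give (c).

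**Case 2: $|m|\ge2$.** Split $m$ into maximal runs of one type:
$$m=e\,B_1\cdots B_k\,e',\qquad k\ge0,$$
where $e$ and $e'$ are single letters. Replace $u$ by three letters that form a full end $H$ together with $e$. Likewise replace $u'$ to form a full end $H'$ together with $e'$. This gives a word
$$W=H\,B_1\cdots B_k\,H'.$$

We show by induction on $k$ that, for every word of this form, a path sequence describes $N(W)$ with $\{S,C\}=\{H,H'\}$.

The matroid $N(x\,y_ay_by_c\,y_ay_by_c\,x)$ is $U_{2,5}$ with three points doubled. So Lemma 8(3) gives
$$X_8\cong N(y\,x_ax_bx_c\,y_ay_by_c\,x).$$
Up to reversal, this is the case $k=0$.

Let $k\ge1$. Suppose that $H=y\,x_ax_bx_c$, so that $B_1$ consists of columns; the other case uses the dual step. By induction, a path sequence describes $N(x\,y_ay_by_c\,B_2\cdots B_k\,H')$. Inserting $B_1$ after the first four letters adds elements parallel to the columns among them. By Lemma 8, doing this and then applying $\Delta$ to those four letters is a $\Delta$-$\nabla$ step, and it produces $N(W)$. This completes the induction.

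Finally, restore $u$ and then $u'$. By Lemma 9(1), each restoration glues at most one wheel onto a triangle or triad that lies in the corresponding full end and contains its outermost letter. By Lemma 8(1), that end is path-generating and that subset is allowable when the gluing is performed. So each gluing is a step of a path sequence, and (f) holds. ∎

**Remark.** Outcomes (b) and (e) were not needed. For example, $M_{9,9}\cong N(x\,y_cy_b\,x_ay_bx_c\,y_by_a\,x)$ falls under Case 2. An informal sentence in [5, Section 4.2] says that every matroid described by a path sequence has one of three matroids $X_8,Y_8,Y_8^*$ as a minor, which would exclude this example. That sentence is not part of the definition, and it is known to have exceptions; see [2, Section 4.4] and [4, Lemma 6.1].
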